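\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\ch}{ch}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Leading terms and exponents]{Leading terms of characters,
the Dynkin index and the exponents of a Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $\Phi$ be an irreducible reduced crystallographic root system with Weyl
group $W$, weight lattice $\Lambda$ and fundamental weights
$\om_1,\ldots,\om_n$. The group $W$ acts on the group ring $\ZZ[\Lambda]$ and
on the symmetric algebra $S=\bigoplus S^i=\ZZ[\om_1,\ldots,\om_n]$. Write
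$I_m$ and $I_a$ for their augmentation ideals, and $I_m^W$ and $I_a^W$ for the
ideals generated by the invariant elements of $I_m$ and $I_a$. Baek, Neher and
Zainoulline \cite{BNZ} compare these ideals through the ring homomorphism
$$
\phi\colon \ZZ[\Lambda]\to\ZZ[[\om_1,\ldots,\om_n]],\qquad
e^{\om_j}\mapsto(1-\om_j)^{-1}.
$$
With the superscript $(i)$ denoting the part of degree $i$, their $i$th
\emph{exponent} $\tau_i$ is the greatest common divisor of the integers $k$
such that
$$
k\cdot(I_a^W)^{(i)}\subseteq\phi^{(i)}(I_m^W).
$$
Their main result \cite[Theorems 4.4 and 5.5]{BNZ} asserts that $\tau_2$,
$\tau_3$ and $\tau_4$ all equal the Dynkin index $N$ of the Lie algebra of
$\Phi$.

\smallbreak

That assertion cannot be proved as it stands, because it is false in degree
$4$ for $\mathrm{Spin}_m$, $m\ge13$. We give a short proof of it in every other
case and find the correct value for these groups (Theorem~\ref{main}):
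$$
\tau_2=\tau_3=N,\qquad
\tau_4=\begin{cases}
2N=4&\text{for $B_n$, $n\ge6$, and $D_n$, $n\ge7$,}\\
N&\text{otherwise.}
\end{cases}
$$
The exception comes from an integral invariant $r$ of degree $4$ which is
missing from the proof of \cite[Lemma 5.4]{BNZ}. For the ideal generated by
the invariants used there, the equality holds in every rank
(Remark~\ref{smaller}). The application to the $\gamma$-filtration also
survives, in a sharper form (Theorem~\ref{torsion}).

\smallbreak

The proofs in \cite{BNZ} and \cite{Ba} expand $\phi^{(i)}$ on orbit sums and
look for combinations in which the non-invariant terms cancel. We make no such
expansion. For upper bounds we use only leading terms, which multiply and are
$W$-equivariant. For lower bounds we compare the restrictions of a character
to two one-parameter subgroups. This replaces the relation
$\tau_i\mid\tau_{i+1}$, which is stated in \cite[\S2]{BNZ} without proof.

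\smallbreak

Several ingredients are known. Degree $2$ is due to Garibaldi and Zainoulline
\cite{GZ}. From them we also take the use of the indivisibility of the
invariant quadratic form, and the restriction of $\phi$ to $\mathrm{SL}_2$ and
$\mathrm{SL}_2\times\mathrm{SL}_2$. The lifts of symmetric functions in type
$A$ are Grothendieck's $\gamma$-operations, and similar lifts in types $B$ and
$D$ occur in \cite[\S8]{MZZ} and \cite[\S4]{Zh}. The invariant $r$ is the
second spin class of Thomas \cite{Th}; see also \cite{BW}. The erratum
\cite{BZZ} notes that the power sums do not generate $I_a^W$ in types $B$ and
$D$, and changes the definition of the exponent. It does not compute the
original $\tau_4$.

\smallbreak

Section 1 sets up the ideal of leading terms. Section 2 shows, for all types
at once, that $N$ divides the three exponents. Section 3 computes them, and
Section 4 treats the $\gamma$-filtration.

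\section{Leading terms}

Put $R=\ZZ[\Lambda]^W\cap I_m$, so that $I_m^W$ is additively generated by the
products $gf$ with $g\in\ZZ[\Lambda]$ and $f\in R$. Define graded subgroups of
$S$ by
$$
L=\bigoplus_i\phi^{(i)}(I_m^W\cap I_m^i)
\quad\text{and}\quad
J=S\cap(I_a^W\otimes\QQ).
$$
Since $I_a^W\subseteq J$ and $L^{(i)}\subseteq\phi^{(i)}(I_m^W)$, we have
\begin{equation}\label{upper}
kJ^{(i)}\subseteq L^{(i)}\quad\Longrightarrow\quad\tau_i\mid k.
\end{equation}
Elements of $L$ can be found with the $W$-equivariant ring homomorphism
$$
\ch\colon\ZZ[\Lambda]\to\QQ[[\om_1,\ldots,\om_n]],\qquad
e^\la\mapsto\exp(\la).
$$

\begin{lem}\label{lead}
{\rm(i)} An element $f$ lies in $I_m^i$ if and only if $\ch f$ has no terms of
degree less than $i$. In that case $\phi^{(i)}(f)=(\ch f)^{(i)}$, and we call
this polynomial the \emph{leading term} of $f$. Taking leading terms is a
$W$-equivariant isomorphism $I_m^i/I_m^{i+1}\simeq S^i$.

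{\rm(ii)} $L$ is an ideal of $S$, and $|W|\cdot I_a^W\subseteq L\subseteq J$.
In particular, every $\tau_i$ divides $|W|$.
\end{lem}

\begin{proof}
(i) Put $u_j=1-e^{-\om_j}$. Then $\ZZ[\Lambda]$ is the polynomial ring
$\ZZ[u_1,\ldots,u_n]$ with the $1-u_j$ inverted, $I_m=(u_1,\ldots,u_n)$ and
$\phi(u_j)=\om_j$. So $\phi$ induces isomorphisms
$\ZZ[\Lambda]/I_m^i\simeq S/I_a^i$ for all $i$. The map $\ch$ is $\phi$
followed by the substitution $\om_j\mapsto1-\exp(-\om_j)=\om_j+\cdots$, which
does not change the lowest nonzero homogeneous part of a series.

(ii) Leading terms multiply, so $L$ is an ideal by (i). If $P\in S^i$ is
invariant, $i>0$, and $f\in I_m^i$ has leading term $P$, then
$\sum_{w\in W}wf\in R$ has leading term $|W|P$. Finally, for $f\in R$ the
series $\ch f$ is invariant and has no constant term. Hence all homogeneous
parts of $\ch(gf)$ lie in $I_a^W\otimes\QQ$, and $L\subseteq J$.
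\end{proof}

\section{The Dynkin index as a lower bound}

We regard elements of $S$ as functions on $\operatorname{Hom}(\Lambda,\CC)$.
Fix a long simple root $\al$ and put $h=\al^\vee$. For an invariant
$f=\sum n_\la e^\la$ set
$$
N(f)=\tfrac12\sum_\la n_\la\la(h)^2=\sum_{\la(h)>0}n_\la\la(h)^2.
$$
If $f$ is the character of a representation, this is the Dynkin index of that
representation, and $N$ is by definition the greatest common divisor of all
such indices. Characters span $\ZZ[\Lambda]^W$ and $N(1)=0$, so
$\{N(f)\mid f\in R\}=N\ZZ$.

\smallbreak

As $\Phi$ is irreducible, there is no nonzero invariant linear form, and there
is exactly one invariant quadratic form $q$ with $q(h)=1$.

\begin{lem}[cf.\ {\cite[\S\S1--2]{GZ}}]\label{quad}
We have $q\in S$, $\;S\cap q(S\otimes\QQ)=qS$ and $Nq\in L$.
\end{lem}

\begin{proof}
For a root $\beta$ we have $q(\beta^\vee)\in\{1,2,3\}$, and invariance under
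$s_\beta$ gives
$q(x+\beta^\vee)-q(x)-q(\beta^\vee)=q(\beta^\vee)\beta(x)$. So $q$ has integer
coefficients. They are coprime because $q(h)=1$, and Gauss's lemma gives the
second claim. For $f\in R$ we have $\ch f=N(f)q+\cdots$, which gives the third.
\end{proof}

Put $z=(1-t)^{-1}\in\ZZ[[t]]$. Let $x$ be a sum of distinct simple coroots,
and let $g\mapsto g_x$ be the ring homomorphism $\ZZ[\Lambda]\to\ZZ[[t]]$
sending $e^\la$ to $z^{\la(x)}$. Then
\begin{equation}\label{restrict}
g_x=\sum_{i\ge0}\phi^{(i)}(g)(x)\,t^i.
\end{equation}
Indeed, both sides are ring homomorphisms in $g$, and they agree on
$e^{\om_j}$ because $\om_j(x)\in\{0,1\}$. Note that the constant term of $g_x$
is independent of $x$.

For $a\in\ZZ$, the element $z^a+z^{-a}-2$ is an integer polynomial in
$y=z+z^{-1}-2=t^2/(1-t)$ of the form $a^2y+y^2(\cdots)$. Thus
\begin{equation}\label{cheb}
z^a+z^{-a}-2\equiv a^2(t^2+t^3)\pmod{t^4}.
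\end{equation}

\begin{prop}\label{lower}
Let $i\in\{2,3,4\}$. If $kqS^{i-2}\subseteq\phi^{(i)}(I_m^W)$, then
$N\mid k$. In particular, $N\mid\tau_i$.
\end{prop}

\begin{proof}
Let $f=\sum n_\la e^\la\in R$ and $g\in\ZZ[\Lambda]$. Pairing $\la$ with
$s_\al\la$ and using $\sum n_\la=0$, we get
$$
f_h=\sum_{\la(h)>0}n_\la\big(z^{\la(h)}+z^{-\la(h)}-2\big).
$$
By \eqref{cheb} it follows that
\begin{equation}\label{fh}
f_h\in(N,t^4)\subseteq\ZZ[[t]].
\end{equation}
So $(gf)_h\in(N,t^4)$. For $i=2,3$ this means, by \eqref{restrict}, that $N$
divides $P(h)$ for all $P\in\phi^{(i)}(I_m^W)$. Take $P=kq\om_\al^{i-2}$, where
$\om_\al$ is the fundamental weight belonging to $\al$. Then $P(h)=k$.

Let $i=4$. In rank one $N=1$. Otherwise choose a simple root $\beta$ adjacent
to $\al$. Since $\al$ is long, $\beta(h)=-1$, and so
$x=h+\beta^\vee=s_\beta h$. Therefore $f_x=f_h$ and
$$
(gf)_x-(gf)_h=(g_x-g_h)f_h\in(N,t^5).
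$$
Hence $N$ divides $P(x)-P(h)$ for all $P\in\phi^{(4)}(I_m^W)$. For
$P=kq\om_\beta^2$ this difference is $k$.
\end{proof}

\section{Exponents up to degree 4}

We use the standard coordinates $\ep_j$ for the classical root systems, and
write $\sigma_k$ for the $k$th elementary symmetric function. Put
$p_k=\sigma_k(\ep_1^2,\ldots,\ep_n^2)$ and $\pi=\ep_1\cdots\ep_n$. By
\cite[\S3.7, \S3.12]{Hu} the algebra $(S\otimes\QQ)^W$ is generated by
\begin{itemize}
\item $\sigma_k(\ep_1,\ldots,\ep_{n+1})$, $2\le k\le n+1$, in type $A_n$;
\item $p_1,\ldots,p_n$ in types $B_n$ and $C_n$;
\item $p_1,\ldots,p_{n-1},\pi$ in type $D_n$;
\item $q$ and forms of degree at least $5$ in the exceptional types.
\end{itemize}
In the classical types these generators all lie in $L$. Indeed, put
$y_j=e^{\ep_j}+e^{-\ep_j}-2$. Then $\sigma_k(\ep_1,\ldots,\ep_{n+1})$, $p_k$
and $\pi$ are the leading terms of the following elements of $R$:
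\begin{equation}\label{lifts}
\sigma_k(e^{\ep_1}-1,\ldots,e^{\ep_{n+1}}-1),\qquad
\sigma_k(y_1,\ldots,y_n),\qquad
\prod_j(e^{\ep_j/2}-e^{-\ep_j/2}).
\end{equation}

\paragraph{\bf Types $A_n$ and $C_n$}
These include $B_2=C_2$ and $D_3=A_3$.

\begin{lem}\label{AC}
In types $A_n$ and $C_n$ we have $J=L$.
\end{lem}

\begin{proof}
Here $S=\ZZ[\ep_1,\ldots,\ep_{n+1}]/(\sigma_1)$ or
$S=\ZZ[\ep_1,\ldots,\ep_n]$. A polynomial ring over $\ZZ$ is a free module over
the ring of symmetric polynomials in its variables, and hence also over the
ring of symmetric polynomials in their squares. So the quotient of $S$ by the
listed generators is torsion-free. They therefore generate the ideal $J$, and
they lie in $L$.
\end{proof}

\paragraph{\bf Types $B_n$, $n\ge3$, and $D_n$, $n\ge4$}
Here $\Lambda$ is generated by the $\ep_j$ and $\om_n=\frac12\sum\ep_j$, we
have $q=p_1/2$, and the Dynkin index is $N=2$ (see the table in
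\cite[\S1]{GZ}). Since $q=2\om_n^2-\sigma_2(\ep_1,\ldots,\ep_n)$, we have
$q^2\equiv p_2\pmod{2S}$. Thus
$$
r=\tfrac12(p_2-q^2)
$$
is an invariant element of $S^4$. Let $d$ be the size of the orbit $W\om_n$,
so $d=2^n$ for $B_n$ and $d=2^{n-1}$ for $D_n$. Then $d=8$ for $B_3$ and $D_4$,
and $d\ge64$ exactly for $B_n$, $n\ge6$, and $D_n$, $n\ge7$.

\begin{lem}\label{BD}
We have $4J^{(4)}\subseteq L$. If $d\le32$, then $2J^{(4)}\subseteq L$.
\end{lem}

\begin{proof}
Let $\Delta=\sum_{\la\in W\om_n}e^\la$. Then $\ch\Delta$ is
$d\prod\cosh(\ep_j/2)$, plus $d\prod\sinh(\ep_j/2)$ in type $D_n$. Put
$Y_k=\ch\sigma_k(y_1,\ldots,y_n)=p_k+\cdots$. Since
$\cosh^2(\ep_j/2)=1+\frac14\ch y_j$, we have, up to degree $4$,
$$
\prod_j\cosh(\ep_j/2)\equiv\Big(1+\frac{Y_1}4+\frac{Y_2}{16}\Big)^{1/2}
\equiv1+\frac{Y_1}8+\frac{p_2}{32}-\frac{p_1^2}{128}
=1+\frac{Y_1}8+\frac r{16}.
$$
So the element $\Delta-d-\frac d8\sum y_j$ of $R$ has leading term $dr/16$,
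except in type $D_4$, where it has leading term $(r+\pi)/2$. Thus $L$ contains
$dr/16$, or, in type $D_4$, both $(r\pm\pi)/2$.

We claim that $J^{(4)}$ is spanned over $\ZZ$ by $qS^2$ and the elements
$P_j\in S^4$ of the following table, in which $\iota=\sqrt{-1}$.
$$
\begin{array}{c|c|c}
\text{type}&P_j&v_j\\ \hline
B_3&r/2&(1+\iota,\,1-\iota,\,0)\\
D_4&(r\pm\pi)/2&(1,\,\iota,\,-1,\,\mp\iota)\\
d\ge16&r&(1,\,\iota,\,-1,\,-\iota,\,0,\ldots,0)
\end{array}
$$
At each point $v_j$ all weights take values in $\ZZ[\iota]$, and $q(v_j)=0$,
$P_j(v_j)=\pm1$. In type $D_4$ each $P_j$ vanishes at the other point. By the
list of rational generators, any $P\in J^{(4)}$ can be written as
$qQ+\sum c_jP_j$ with $Q\in S^2\otimes\QQ$ and $c_j\in\QQ$. Then
$c_j=\pm P(v_j)\in\QQ\cap\ZZ[\iota]=\ZZ$, and $Q\in S^2$ by Lemma~\ref{quad}.
This proves the claim.

Now $2qS^2=p_1S^2\subseteq L$. If $d\le32$, the first paragraph gives
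$2P_j\in L$. If $d\ge64$, we use $4r=2p_2-qp_1\in L$.
\end{proof}

The next lemma shows that the factor $4$ is needed.

\begin{lem}\label{four}
If $d\ge64$ and $kr\in\phi^{(4)}(I_m^W)$, then $4\mid k$. In particular,
$4\mid\tau_4$.
\end{lem}

\begin{proof}
Take the conjugate simple coroots $h=(1,-1,0,\ldots,0)$ and
$h'=(0,0,1,-1,0,\ldots,0)$, and put $x=h+h'$. For a weight
$\la=\sum\la_j\ep_j$ write $a=\la_1-\la_2$ and $b=\la_3-\la_4$. The
transpositions $(12)$ and $(34)$ change the signs of $a$ and $b$ separately.
For $f=\sum n_\la e^\la\in R$ we have $f_h=f_{h'}$, so \eqref{cheb} gives
\begin{align*}
f_x-2f_h&=\sum_\la n_\la(z^a-1)(z^b-1)\\
&=\sum_{\la:\,a,b>0}n_\la(z^a+z^{-a}-2)(z^b+z^{-b}-2)
\equiv t^4\sum_{\la:\,a,b>0}n_\la a^2b^2\pmod{t^5}.
\end{align*}

The last sum is divisible by $4$. To see this we may discard the weights with
$ab$ even. If a remaining weight has integer coordinates, then $\la_1+\la_2$
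and $\la_3+\la_4$ are odd, hence nonzero. So the reflections in $\ep_1+\ep_2$
and $\ep_3+\ep_4$ generate a group of order $4$ acting freely on such weights.
The other weights have all coordinates in $\frac12+\ZZ$. On them, the sign
changes of the last $n-4$ coordinates that belong to $W$ act freely, and these
form a group of order $d/16$, a multiple of $4$. Both groups preserve $a$, $b$
and $n_\la$, which proves the divisibility.

Together with \eqref{fh}, where $N=2$, this gives for every
$g\in\ZZ[\Lambda]$
$$
(gf)_x-2(gf)_h=g_x(f_x-2f_h)+2(g_x-g_h)f_h\in(4,t^5).
$$
By \eqref{restrict}, $4$ divides $P(x)-2P(h)$ for all
$P\in\phi^{(4)}(I_m^W)$. But $r(x)=\frac12(6-4)=1$ and
$r(h)=\frac12(1-1)=0$.
\end{proof}

\begin{thm}\label{main}
For every irreducible root system $\tau_2=\tau_3=N$. Also $\tau_4=N$, except
in types $B_n$, $n\ge6$, and $D_n$, $n\ge7$, where $N=2$ and $\tau_4=4$. In
all cases $\tau_iJ^{(i)}\subseteq L^{(i)}$ for $i=2,3,4$.
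\end{thm}

\begin{proof}
Let $k$ be the asserted value of $\tau_i$. Proposition~\ref{lower} and
Lemma~\ref{four} give $k\mid\tau_i$. By \eqref{upper} it remains to show that
$kJ^{(i)}\subseteq L$. This follows from Lemma~\ref{AC} in types $A$ and $C$,
and from Lemma~\ref{BD} for $i=4$ in types $B$ and $D$. In all other cases the
only rational generator of degree at most $i$ is a multiple of $q$. Then
Lemma~\ref{quad} gives $J^{(i)}=qS^{i-2}$ and $NJ^{(i)}\subseteq L$.
\end{proof}

\begin{rem}\label{smaller}
In types $B$ and $D$, the proof of \cite[Lemma 5.4]{BNZ} works with the
invariants $q$ and $\frac12\sum\ep_j^4=2q^2-p_2$. Replace $I_a^W$ by any
homogeneous ideal $I$ with $q\in I\subseteq(q,p_2,\ldots,p_n,\pi)$, omitting
$\pi$ in type $B$. Then $2I\subseteq L$ by \eqref{lifts}. By
Proposition~\ref{lower}, the resulting exponents in degrees $2$, $3$ and $4$
equal $N=2$ in every rank.

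In \cite{MZZ} the exponents are defined with $L^{(i)}$ in place of
$\phi^{(i)}(I_m^W)$. By the last assertion of the theorem, this gives the same
$\tau_2$, $\tau_3$ and $\tau_4$ as the definition used here.
\end{rem}

\begin{rem}
For a reducible system and $i=2,3,4$, the exponent $\tau_i$ is the least common
multiple of the $i$th exponents of the components. It divides that number
because $I_a^W$ is generated by the invariants of the components, $L$ contains
the corresponding ideals of the components, and $\tau_2\mid\tau_3\mid\tau_4$
for each component. For the converse, project $\Lambda$ onto the weight lattice
of one component. This commutes with $\phi$ and maps $I_m^W$ and $I_a^W$ onto
the ideals of that component.
\end{rem}

\section{The $\gamma$-filtration on the variety of Borel subgroups}

Let $G$ be the split simple simply connected group of type $\Phi$ over a field
$F$. Let $X$ be its variety of Borel subgroups, or the twist of that variety by
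a cocycle in $Z^1(F,G)$. We use the standard fact that
$K_0(X)\simeq\ZZ[\Lambda]/I_m^W$, and that under this isomorphism the $i$th
term $\gamma^i(X)$ of the $\gamma$-filtration is the image of $I_m^i$. See
\cite[\S1]{GZ} for the split case. The twisted case follows because extension
of scalars to an algebraic closure is an isomorphism on $K_0(X)$
\cite[Theorem 2.2]{Pa} and commutes with the $\gamma$-operations.

\begin{thm}\label{torsion}
For $i=2,3,4$ the torsion subgroup of $\gamma^i(X)/\gamma^{i+1}(X)$ has
exponent exactly $\tau_i$.
\end{thm}

\begin{proof}
By Lemma~\ref{lead}(i),
$$
\gamma^i(X)/\gamma^{i+1}(X)\simeq
I_m^i\big/\big(I_m^{i+1}+(I_m^W\cap I_m^i)\big)\simeq S^i/L^{(i)}.
$$
By Lemma~\ref{lead}(ii) the torsion subgroup is $J^{(i)}/L^{(i)}$. Its exponent
divides $\tau_i$ by Theorem~\ref{main}, and is a multiple of $\tau_i$ by
\eqref{upper}.
\end{proof}

This removes the factor $(i-1)!$ from the annihilator $\tau_i\cdot(i-1)!$ of
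\cite[Theorem 6.4]{BNZ}. In particular, the annihilator $12$ given in
\cite[Corollary 6.6]{BNZ} for spin groups in degree $4$ is valid. The best one
is $2$ for $\mathrm{Spin}_m$ with $7\le m\le12$, and $4$ for $m\ge13$.

\end{document}
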